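\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}{Fact}

\newcommand\Cl{\mathrm{Cl}}
\newcommand\Seq{\mathrm{Seq}}
\newcommand\Mar{\mathfrak{M}}
\newcommand\Zar{\mathfrak{Z}}

\title{A short proof of the reflection principle for unconditionally closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikranjan and Shakhmatov used reflection to countable subgroups to characterize
the groups whose unconditionally closed subsets are all algebraic. Their
argument rests on two theorems: Markov's theorem on countable groups and a
reflection theorem for the Zariski closure. We prove the characterization from
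the definitions, by one induction that builds a base of neighbourhoods out of
finite sets. Neither theorem is assumed, and both follow from the same induction.
\end{abstract}

Let $G$ be a group with identity $1$. A {\em word\/} $w(x)$ is a finite string
made of the symbols $x$, $x^{-1}$ and of elements of $G$. Substituting $g\in G$
for $x$ gives its value $w(g)\in G$. The following notions go back to Markov
\cite{M1}. A set $S\subseteq G$ is:
\begin{itemize}
\item[(a)] {\em elementary algebraic\/} when it is the solution set of one
equation $w(x)=c$ with $c\in G$;
\item[(b)] {\em algebraic\/} when it is obtained from sets of type (a) by
forming finite unions and then arbitrary intersections;
\item[(c)] {\em unconditionally closed\/} when each Hausdorff group topology on
$G$ makes it closed.
\end{itemize}
(Merging adjacent constants and moving the outer ones to the right-hand side
puts an equation into the form used in \cite{DS}. Words without $x$ contribute
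only $\emptyset$ and $G$.)

The algebraic sets are the closed sets of the {\em Zariski topology\/} $\Zar_G$.
Thus $\Zar_G$ has a base consisting of the solution sets of finite systems of
inequations
$$
w_1(x)\ne c_1,\quad\dots,\quad w_m(x)\ne c_m.
$$
The $c_j$ and the elements of $G$ occurring in the $w_j$ are the
{\em coefficients\/} of the system. The unconditionally closed sets are the
closed sets of the {\em Markov topology\/} $\Mar_G$, the intersection of all
Hausdorff group topologies on $G$. We write $\Cl_{\mathcal T}A$ for the closure
of $A$ in a topology $\mathcal T$.

\begin{fact}\label{easy}
In any group $G$, Zariski open sets are Markov open.
\end{fact}
\begin{proof}
In a Hausdorff group topology, points are closed and all maps $g\mapsto w(g)$
are continuous.
\end{proof}

The only result we quote is the usual description of a group topology by
neighbourhoods of the identity, which need not be open.

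\begin{fact}\label{base}
{\rm \cite[Chapter III, \S1.2]{B}}
Let $\mathcal V$ be a filter base on a group $H$ with $\bigcap\mathcal V=\{1\}$.
Suppose that for all $U\in\mathcal V$ and $h\in H$ some $V\in\mathcal V$
satisfies $VV^{-1}\subseteq U$ and $hVh^{-1}\subseteq U$. Then $\mathcal V$ is a
base of neighbourhoods of $1$ for a Hausdorff group topology on $H$.
\end{fact}

Markov asked whether $\Mar_G=\Zar_G$ always holds, and proved it for countable
$G$ \cite{M2}. It fails in general, as Hesse showed \cite{H}; see also
\cite{PR}. Dikranjan and Shakhmatov \cite[Theorem 4.1]{DS} found a necessary and
sufficient condition for the equality, stated below as Theorem \ref{main}. For
countable $G$ their condition (iii) holds trivially, so their theorem contains
Markov's, which they use without proof. The closest other work is Sipacheva's
\cite[Theorem 1]{S2}. Its countable case gives the implication (iii)$\to$(i) of
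Theorem \ref{main} without appeal to Markov's theorem.

Our proof of the full theorem has one substantial step, Lemma \ref{key}. Its
starting point is Markov's idea of choosing points of a set one at a time, each
solving finitely many inequations. We choose them so that the neighbourhood
axioms hold by construction and the Hausdorff property is the induction
hypothesis. Each choice uses only finitely many elements of the group. The rule
making the choices is therefore a function on finite sequences, and the
subgroups closed under it supply the reflection. Section \ref{final} compares
this with the earlier proofs and credits the devices borrowed from them.

\section{Building a group topology from finite sets}

Let $\Seq(X)$ be the set of non-empty finite sequences in a set $X$.
``Countable'' includes finite.

\begin{definition}
{\rm
Let $f$ assign a finite subset of a group $G$ to each member of $\Seq(G)$. A
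subgroup $H$ of $G$ is {\em $f$-stable\/} if $f(s)\subseteq H$ for all
$s\in\Seq(H)$. If the values of $f$ are points of $G$, we regard them as
singletons.
}
\end{definition}

\begin{lemma}\label{key}
Let $A$ be a subset of a group $G$, and let $z\in\Cl_{\Zar_G}A$. There is a
function $f_z:\Seq(G)\to A$ such that every countable $f_z$-stable subgroup $H$
containing $z$ has a Hausdorff group topology in which some sequence in
$H\cap A$ converges to $z$.
\end{lemma}

\begin{proof}
Fix a well-ordering of $A$. Let $h_1,h_2,\dots$ be any sequence in $G$, and put
$h_0=1$. Given points $a_1,a_2,\dots$ of $G$, define for $k\ge1$ and
$S\subseteq G$
$$
\Phi_k(S)=\bigl\{h_i\,st^{-1}h_i^{-1}:\ 0\le i\le k,\ \
s,t\in S\cup\{z^{-1}a_k\}\bigr\}.
$$
Put $V_{n+1,n}=\{1\}$ for $n\ge 0$, and
$$
V_{k,n}=\Phi_k(\Phi_{k+1}(\dots\Phi_n(\{1\})\dots))
\qquad\mbox{for }1\le k\le n.
$$
The set $\Phi_n(\{1\})$ contains $1$, and equals $\{1\}$ if $a_n=z$. Applying
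the monotone operations $\Phi_{n-1},\dots,\Phi_k$, we get for $1\le k\le n$
\begin{equation}\label{grow}
V_{k,n-1}\subseteq V_{k,n},\quad\mbox{with equality if }a_n=z.
\end{equation}

We choose $a_n\in A$ by induction on $n\ge1$ so that
\begin{equation}\tag{$*_n$}
h_k\notin V_{k,n}\setminus\{1\}\qquad\mbox{for }k=1,\dots,n.
\end{equation}
Suppose that $a_1,\dots,a_{n-1}$ have been chosen, and write an unknown $x$ in
place of $a_n$. Each $\Phi_k$ turns a finite list of words into a finite list of
words, so $V_{k,n}$ consists of the values of finitely many words $w(x)$. Hence
$(*_n)$ is a finite system of inequations $w(x)\ne h_k$, where $k\le n$ and
$h_k\ne1$. By (\ref{grow}), $x=z$ is a solution: for $k<n$ this is $(*_{n-1})$,
and for $k=n$ it holds because $V_{n,n-1}=\{1\}$. The solutions thus form a
$\Zar_G$-neighbourhood of $z$, which must meet $A$. Let $a_n$ be the first
solution in $A$. It depends only on $h_1,\dots,h_n$, so we may define
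$f_z(h_1,\dots,h_n)=a_n$.

Now let $H$ be a countable $f_z$-stable subgroup containing $z$. Take for
$h_1,h_2,\dots$ a list of all elements of $H$, repetitions allowed. Then every
$a_n$ lies in $H\cap A$, and
$$
1\in V_k:=\bigcup_{n\ge k}V_{k,n}\subseteq H.
$$
These unions are increasing by (\ref{grow}), so any two points of $V_{k+1}$ lie
in a common $V_{k+1,n}$. Therefore $\Phi_k(V_{k+1})\subseteq V_k$. In particular,
$$
V_{k+1}\subseteq V_{k+1}V_{k+1}^{-1}\subseteq V_k,\qquad
h_iV_{k+1}h_i^{-1}\subseteq V_k\ \ (i\le k),\qquad
z^{-1}a_k\in V_k.
$$
The conditions $(*_n)$ give $h_k\notin V_k\setminus\{1\}$, whence
$\bigcap_kV_k=\{1\}$. So Fact \ref{base} applies to the decreasing sequence
$(V_k)$: for $U=V_k$ and $h=h_i$, take $V=V_{\max(i,k)+1}$. In the resulting
Hausdorff group topology on $H$ we have $z^{-1}a_k\to1$, that is, $a_k\to z$.
\end{proof}

\section{Reflection to stable subgroups}

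Let $[G]^{\le\omega}$ be the family of countable subsets of a group $G$, and
$\mathcal S(G)$ the family of its countable subgroups.

\begin{definition}
{\rm
A family $\mathcal D\subseteq[G]^{\le\omega}$ is a {\em club\/} if it contains
the union of each increasing sequence of its members, and each countable subset
of $G$ lies in one of its members.
}
\end{definition}

The next lemma is the standard closing-off argument.

\begin{lemma}\label{club}
Let $f$ map $\Seq(G)$ to finite subsets of $G$, and let $\mathcal D$ be a club.
Then the $f$-stable subgroups belonging to $\mathcal D$ form a club.
\end{lemma}

\begin{proof}
The union of an increasing sequence of $f$-stable subgroups is an $f$-stable
subgroup. Given a countable $X\subseteq G$, choose $D_0,D_1,\ldots\in\mathcal D$
so that $X\subseteq D_0$ and $D_{n+1}$ contains the countable subgroup generated
by $D_n$ and all $f(s)$ with $s\in\Seq(D_n)$. Then $\bigcup_nD_n$ is an
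$f$-stable subgroup that contains $X$ and belongs to $\mathcal D$.
\end{proof}

\begin{theorem}\label{reflect}
For each subset $A$ of a group $G$ there is a function $f$ from $\Seq(G)$ to
finite subsets of $G$ such that all countable $f$-stable subgroups $H$ satisfy
\begin{equation}\label{closures}
\Cl_{\Mar_H}(H\cap A)=\Cl_{\Zar_H}(H\cap A)=H\cap\Cl_{\Zar_G}A.
\end{equation}
\end{theorem}

\begin{proof}
Write $Z=\Cl_{\Zar_G}A$. For $z\in Z$, put $f(z)=\emptyset$ and
$f(z,s)=\{f_z(s)\}$ for $s\in\Seq(G)$, with $f_z$ as in Lemma \ref{key}. For
$z\notin Z$, fix a finite system of inequations $\Sigma_z$ that is solved by $z$
and by no point of $A$. On all sequences beginning with this $z$, let the value
of $f$ be the set of coefficients of $\Sigma_z$.

Let $H$ be a countable $f$-stable subgroup, and let $z\in H$. If $z\in Z$, then
$H$ is $f_z$-stable. By Lemma \ref{key}, $z$ lies in the closure of $H\cap A$ in
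some Hausdorff group topology on $H$, hence also in the coarser topology
$\Mar_H$. If $z\notin Z$, then $\Sigma_z$ has its coefficients in $H$, so its
solutions in $H$ form a $\Zar_H$-neighbourhood of $z$ that misses $A$. These two
cases give the outer inclusions in
$$
H\cap Z\subseteq\Cl_{\Mar_H}(H\cap A)\subseteq\Cl_{\Zar_H}(H\cap A)
\subseteq H\cap Z,
$$
and Fact \ref{easy} gives the middle one.
\end{proof}

By Lemma \ref{club}, the second equality in (\ref{closures}) yields the
reflection theorem \cite[Theorem 3.6]{DS}. Taking $H=G$ in the first equality
yields Markov's theorem:

\begin{corollary}
{\rm \cite{M2}}
If $G$ is countable, then $\Mar_G=\Zar_G$.
\end{corollary}

\section{When unconditionally closed sets are algebraic}

For $A\subseteq G$, consider the two families of countable subgroups from
\cite{DS}:
\begin{align*}
\mathcal M_A&=\{H\in\mathcal S(G):\Cl_{\Mar_H}(H\cap A)=H\cap\Cl_{\Mar_G}A\},\\
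\mathcal E_A&=\{H\in\mathcal S(G):H\cap A\mbox{ is $\Mar_H$-closed}\}.
\end{align*}

\begin{theorem}\label{main}
{\rm (Dikranjan and Shakhmatov \cite[Theorem 4.1]{DS})}
Let $G$ be a group. Each of these statements implies the other two:
\begin{itemize}
\item[(i)] $\Mar_G=\Zar_G$;
\item[(ii)] $\mathcal M_A$ contains a club whenever $A\subseteq G$;
\item[(iii)] $\mathcal E_A$ contains a club whenever $A\subseteq G$ is
$\Mar_G$-closed.
\end{itemize}
\end{theorem}

\begin{proof}
Throughout, $f$ is the function that Theorem \ref{reflect} provides for $A$.

(i)$\to$(ii). By (i) and (\ref{closures}), all countable $f$-stable subgroups
belong to $\mathcal M_A$. They form a club by Lemma \ref{club} with
$\mathcal D=[G]^{\le\omega}$.

(ii)$\to$(iii). If $A$ is $\Mar_G$-closed, then $\mathcal M_A=\mathcal E_A$.

(iii)$\to$(i). Let $A$ be $\Mar_G$-closed, let $\mathcal D\subseteq\mathcal E_A$
be a club, and let $z\in\Cl_{\Zar_G}A$. By Lemma \ref{club}, some $f$-stable
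$H\in\mathcal D$ contains $z$. Then (\ref{closures}) gives
$z\in\Cl_{\Mar_H}(H\cap A)=H\cap A$. So $A$ is $\Zar_G$-closed. Together with
Fact \ref{easy}, this proves (i).
\end{proof}

The argument also applies to one set at a time. It shows that in (iii) it is
enough for $\mathcal E_A$ to meet every club; compare \cite[Theorem 1]{S2}.

\begin{corollary}
A subset $A$ of a group $G$ is algebraic if and only if $\mathcal E_A$ meets
every club.
\end{corollary}

\begin{proof}
Take $f$ from Theorem \ref{reflect}. If $A$ is algebraic, then by
(\ref{closures}) all countable $f$-stable subgroups lie in $\mathcal E_A$, and
every club contains one by Lemma \ref{club}. If there is a point
$z\in(\Cl_{\Zar_G}A)\setminus A$, then the countable $f$-stable subgroups
containing $z$ form a club by Lemma \ref{club}, and by (\ref{closures}) none of
them lies in $\mathcal E_A$.
\end{proof}

For completeness we derive the principal application in
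\cite[Corollary 4.7]{DS}, which also appears in \cite{S1,S2}. The deduction is
the one in \cite{DS}, written out directly. Here $\bigoplus$ denotes the group
of finitely supported elements of the Cartesian product.

\begin{corollary}
Let $N$ be an Abelian group, and let $G_i$ $(i\in I)$ be countable groups. Then
$G=N\times\bigoplus_{i\in I}G_i$ satisfies $\Mar_G=\Zar_G$.
\end{corollary}

\begin{proof}
The subgroups $H=N'\times\bigoplus_{i\in J}G_i$, with $N'\in\mathcal S(N)$ and
$J\subseteq I$ countable, form a club. Fix such an $H$ and a Hausdorff group
topology $\mathcal T$ on it. Each $g\in G$ is the product of an element of $H$
and an element centralizing $H$, so conjugation by $g$ restricts to an inner
automorphism of $H$. By Fact \ref{base}, the $\mathcal T$-neighbourhoods of $1$
therefore define a Hausdorff group topology on $G$, and it induces $\mathcal T$
on $H$. Consequently, $H\cap A$ is $\mathcal T$-closed whenever $A$ is
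$\Mar_G$-closed. As $\mathcal T$ was arbitrary, $H\in\mathcal E_A$. This verifies
(iii) of Theorem \ref{main}.
\end{proof}

\section{Final remarks}\label{final}

\begin{remark}
{\rm
Two devices in Lemma \ref{key} are borrowed. Choosing $a_n$ to satisfy finitely
many inequations that hold at $z$ is due to Markov \cite{M2}. It recurs in later
work on topologization, such as \cite{P,PZ,S2,BPS}. Producing a finite
approximation to a neighbourhood base by downward recursion is the method of the
finite neighbourhood systems that Shakhmatov and Ya\~nez use to topologize free
groups \cite{SY,Y}. The inclusion obtained from $\Sigma_z$ in Theorem
\ref{reflect} is proved as in \cite{DS}. The contribution here is to combine the
two devices through (\ref{grow}) and $(*_n)$, and to use the resulting rule
$f_z$ as the closing-off function.
}
\end{remark}

\begin{remark}
{\rm
This combination removes the following parts of the earlier proofs.
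\begin{itemize}
\item[(i)] After choosing his sequence, Markov assigns weights to conjugates of
its terms, proves that these extend to seminorms, and assembles a topology from
the seminorms (\cite[\S\S6--12]{M2}; see the account in \cite{S1}). Sipacheva
\cite{S2} uses sets of products with bounded multiplicities instead, and proves
the Hausdorff property by shortening a minimal representation of an element.
Lemma \ref{key} needs no seminorms, no bounds on lengths of words and no
analysis of representations.
\item[(ii)] In \cite{S1,S2} the subgroup is enumerated while it is being built,
which requires interleaving enumerations. Since $f_z$ is defined on all finite
sequences, we first fix the subgroup and then enumerate it in any way. This also
gives a whole club of suitable subgroups, as (i)$\to$(ii) requires.
\item[(iii)] In \cite{DS}, Markov's theorem is supplemented by a separate
construction. It codes all basic Zariski open sets, chooses a witness for each,
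and intersects countably many clubs. Elementary submodels can replace that
construction, as noted there, but Markov's theorem must then still be proved.
Here the points chosen to build the topology are themselves the witnesses.
\end{itemize}
}
\end{remark}

\end{document}
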